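\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nn}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Global Selection of Triggered Fronts\\ in the Complex Ginzburg--Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behavior of all bounded solutions of the complex Ginzburg--Landau equation near a moving trigger. The trigger travels slightly slower than the linear spreading speed, the linear dispersion is arbitrary, and the nonlinear dispersion satisfies $|\gamma|<\sqrt3$. Every solution either detaches from the trigger or converges exponentially to one of a countable family of trigger fronts. An open and dense set of bounded initial data converges to the first front of this family, uniformly on a region that grows linearly in time. The trigger thus creates a defect-free wave train, with a unique wavenumber, out of generic data of any size. This remains true in the Benjamin--Feir regime, where all wave trains are unstable. The equation has neither a comparison principle nor a gradient structure. Our proof treats the front interface as a free boundary, for which we establish a regularity estimate and a sliding principle.
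\end{abstract}

\section{Introduction and main results}

The complex Ginzburg--Landau equation (CGL) describes extended systems near the onset of oscillations \cite{AK,Mielke}. It possesses a continuum of wave trains, and disordered initial data usually evolve into patches of these, separated by defects, or into persistent turbulence. Experiments and simulations indicate that this disorder disappears when the instability is switched on progressively in space; see \cite{GSrev} for a review. The basic model of such a process is
\begin{equation}\label{e:cgl}
A_t=(1+\ri\alpha)A_{\xi\xi}+cA_\xi+\chi(\xi)A-(1+\ri\gamma)|A|^2A,\qquad
\chi(\xi)=\begin{cases}+1,&\xi\le0,\\-1,&\xi>0,\end{cases}
\end{equation}
written in the frame $\xi=x-ct$ of a trigger with speed $c$. The interest in triggers rests on the expectation that the pattern in the wake is determined by $c$ and not by the initial condition. We prove this for speeds close to the linear spreading speed.

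\paragraph{Triggered patterns.}
Goh and Scheel \cite{GS} constructed coherent fronts of \eqref{e:cgl} for $c$ slightly below the linear spreading speed and expanded their wavenumber. They assumed the existence of a generic free front, and verified this assumption for $|\alpha-\gamma|\ll1$. They found a countable family of fronts and conjectured that the first is stable and the others unstable. Goh and de Rijk \cite{GdR} proved spectral stability of the first front for $|\alpha-\gamma|\ll1$ and $|\alpha|<1/\sqrt2$. They left nonlinear stability open and suggested an approach to it, for small localized perturbations, along the lines of \cite{BNSZ}. Related fronts appear as nonlinear global modes in open flows \cite{CC,TPK} and behind slow parameter ramps \cite{GKPR}.

Existence and local stability do not decide what becomes of a large, disordered initial condition. For scalar equations, the comparison principle answers this question; see for instance \cite{BF}. For freely invading fronts, selection has been proved for classes of steep data, in \cite{AS} for pulled fronts and in \cite{ACR} for pushed pattern-forming fronts; see \cite{AHS} for a survey. We know of no published global convergence theorem for \eqref{e:cgl} with nonzero dispersion.

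\paragraph{Linear predictions.}
The linear spreading speed is $c_\lin=2\sqrt{1+\alpha^2}$. We parameterize the trigger speed by
\[
c=c_\lin\sqrt{1-\eps^2},\qquad 0<\eps\ll1 .
\]
The absolute spectrum \cite{SS} of the unstable state meets the imaginary axis at $\ri\omega_\abs$, where $\omega_\abs=\alpha(1-2\eps^2)$. Behind the trigger, the wave trains $\sqrt{1-k^2}\,\re^{\ri(\omega t-k\xi)}$ have frequency
\[
\omega=\Omega(k;c):=-\alpha k^2-\gamma(1-k^2)-ck .
\]
At $\eps=0$ the equation $\Omega=\omega_\abs$ has the root $k_\lin=-(\alpha+\gamma)/(\sqrt{1+\alpha^2}+\sqrt{1+\gamma^2})$, with group velocity $\partial_k\Omega=-2\sqrt{1+\gamma^2}$.

\paragraph{Trigger fronts and main result.}
The first definition is taken from \cite{GS}.

\begin{Definition}[Trigger fronts]
A trigger front is a solution $\re^{\ri\omega t}\Phi(\xi)$ of \eqref{e:cgl} that tends to zero as $\xi\to+\infty$ and to a wave train with negative group velocity as $\xi\to-\infty$. Its interface is the rightmost point at which $|\Phi|$ takes a fixed small value.
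\end{Definition}

\begin{Definition}[Locking and detachment]
A solution $A$ locks to the trigger front $\re^{\ri\omega t}\Phi$ if there are $\theta\in\R$ and $\beta>0$ such that
\[
\sup_{\xi\ge-\beta t}\big|A(t,\xi)-\re^{\ri(\omega t+\theta)}\Phi(\xi)\big|\to0\quad\text{exponentially as }t\to\infty .
\]
It detaches if $\sup_{\xi\ge-\beta t^{2/3}}|A(t,\xi)|\to0$ for some $\beta>0$.
\end{Definition}

\begin{Theorem}\label{t:1}
Fix $\alpha\in\R$ and $|\gamma|<\sqrt3$. There is $\eps_0>0$ such that the following hold for $0<\eps<\eps_0$.
\begin{enumerate}
\item[(i)] \emph{Classification.} There are trigger fronts $\re^{\ri\omega_jt}\Phi_j$, $j=1,2,\dots$, with interface at $\xi=-j\pi/\eps+O(1)$ and frequency
\begin{equation}\label{e:om}
\omega_j=\omega_\abs+\frac{2(1+\alpha^2)\Im Z_0}{j\pi}\,\eps^3+O(\eps^4/j),
\end{equation}
uniformly in $j$. The constant $Z_0$ is defined in \eqref{e:Z}. The wavenumber $k_j$ is the root of $\Omega(k;c)=\omega_j$ near $k_\lin$. Up to a constant phase, there is no other nonzero bounded solution of the form $\re^{\ri\omega t}\Phi(\xi)$.
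\item[(ii)] \emph{Convergence.} Every solution with initial datum in $L^\infty(\R,\C)$ either detaches or locks to one of the fronts $\Phi_j$.
\item[(iii)] \emph{Selection.} The data whose solutions lock to $\Phi_1$ form an open and dense subset of $L^\infty(\R,\C)$. The same is true in every closed subspace that contains $C_c^\infty(\R,\C)$.
\item[(iv)] \emph{Stability.} The front $\Phi_1$ is orbitally stable, with asymptotic phase, against bounded perturbations that are small in the weighted norm \eqref{e:H}. The zero solution and the fronts $\Phi_j$, $j\ge2$, are unstable in this norm.
\end{enumerate}
\end{Theorem}

We add some comments on the statement and its proof.

\paragraph{Interpreting the result.}
The main assertions are (ii) and (iii). The data need not be small, localized, or close to a front, and $\eps_0$ does not depend on them. For generic data, all defects are expelled from a region whose length grows linearly in time, and a wave train with wavenumber $k_1$ fills this region behind the interface. In (i), existence for each fixed $j$ and an expansion of the form \eqref{e:om} are due to \cite{GS}, under the assumption recalled above. We need both uniformly in $j$ and therefore derive them again. Part (iv) confirms, in our parameter range, the conjecture that only the first front is stable.

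\paragraph{The assumption on $\gamma$, and unstable wakes.}
The condition $|\gamma|<\sqrt3$ makes the cubic term strictly monotone, a property familiar from the existence theory for CGL \cite{OY}. It does not imply stability of the selected wave train. Since $\alpha$ is arbitrary, the theorem covers parameters with $1+\alpha\gamma<0$, for which every wave train is unstable. Any turbulence that develops then falls behind the trigger at a positive speed. Some restriction on the parameters appears to be necessary, since for strong dispersion simulations show chaos immediately behind the interface \cite{GS,vS}.

\paragraph{Free boundaries.}
That the bulk of a pulled front acts on its leading edge like an absorbing boundary is a well-known idea \cite{BD,EvS,AS}. Our task is to justify it for arbitrary solutions, on intervals of arbitrary length. We do so with an excess decay iteration in the style of Campanato \cite{Camp}. We then slide barriers against the interface, as in \cite{BN}, with a Carleman-type estimate in place of the maximum principle. The genericity proof uses exponential expansions of the kind introduced in \cite{FS}, and a cone condition as in the theory of inertial manifolds \cite{MPS}.

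\paragraph{Outline.}
Section \ref{s:2} explains the mechanism. Section \ref{s:3} proves Theorem \ref{t:1} and does not rely on Section \ref{s:2}. Section \ref{s:4} lists what remains open.

\section{Heuristics --- the interface as an absorbing wall}\label{s:2}

\paragraph{A cavity with a moving end.}
Remove from $A$ the spatial decay $\re^{-\eta\xi}$ of the leading edge, and call the result $v$. Between the interface at $\xi=-L(t)$ and the trigger, $v$ nearly solves $v_t=(1+\ri\alpha)(v_{\xi\xi}+\eps^2v)$. Both ends absorb, so the $j$th Dirichlet mode grows at the rate $\eps^2-(j\pi/L)^2$. On the other hand, the interface lies where $|A|$ reaches order one, so the slope of $v$ there is about $\re^{-\eta L}$. A solution dominated by the $j$th mode should therefore obey
\[
\eta\dot L=(j\pi/L)^2-\eps^2 .
\]
The equilibrium $L=j\pi/\eps$ is the $j$th front. It attracts at a rate of order $\eps^3/j$. For $j\ge2$, the first mode grows in a cavity of this length and destabilizes the front.

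\paragraph{Three obstacles.}
First, the interface of a general solution need not move slowly. It might make short excursions toward the trigger, and direct estimates of such excursions lose a factor $\log L$. We cannot afford this, since $L$ is unbounded for fixed $\eps$. Second, a solution might pass through ever higher modes while its interface drifts away. We show that an interface that leaves must do so faster than $\sqrt t$. It is then too far away to stop a perturbation from growing at the trigger. Third, the wake may contain holes in which $A$ is small. Perturbations can grow faster in these holes than in the cavity, and could cancel the instability of a higher front. We show that the holes recede fast enough to exclude this.

\section{Global convergence analysis}\label{s:3}

Sections \ref{s:31} and \ref{s:32} collect basic estimates and construct the fronts. Sections \ref{s:33} and \ref{s:34} contain the local theory of the interface. Sections \ref{s:35}--\ref{s:37} prove convergence, and Section \ref{s:38} proves genericity.

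Constants $C$, $c_i$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\alpha$ and $\gamma$ unless we say otherwise. We write $\|\cdot\|$ for the spatial $L^2$ norm, and we always take $\eps$ sufficiently small.

\subsection{Scalings and a priori bounds}\label{s:31}

Set $d=1+\ri\alpha$, $b=1+\ri\gamma$, $W=1-\chi$, and, for $0\le\kappa<1$,
\[
c_\kappa=2|d|\sqrt{1-\kappa^2},\qquad \eta_\kappa=\frac{c_\kappa}{2|d|^2}.
\]
Thus $c=c_\eps$ and $\eta_0=1/|d|$. We abbreviate $\eta=\eta_\eps$. The substitution $A=\re^{-c\xi/(2d)+\ri\omega_\abs t}v$ gives
\begin{equation}\label{e:v}
v_t=d(v_{\xi\xi}+\eps^2v)-Wv-b|A|^2v,\qquad |A|=\re^{-\eta\xi}|v| .
\end{equation}
Behind the trigger, the corresponding substitution in a frame $y$ of speed $c_\kappa$ gives
\begin{equation}\label{e:vk}
v_t=d(v_{yy}+\kappa^2v)-b|A|^2v,\qquad |A|=\re^{-\eta_\kappa y}|v| .
\end{equation}
The following bounds are standard; compare \cite{Mielke}.

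\begin{Lemma}\label{l:bound}
Solutions with data in $L^\infty$ are global. There is a constant $M$ such that, for $t\ge1$, all of them satisfy $|A|\le M$, and $|A(t,\xi)|\le C(\re^{-t/C}+\re^{-\xi/C})$ for $\xi\ge0$.
\end{Lemma}
\begin{proof}
For $\varpi=\re^{-s|\xi-\xi_0|}$ with $s>0$ small,
\[
\frac{\rd}{\rd t}\int\varpi|A|^2\le\int\varpi(2\chi+1)|A|^2-2\int\varpi|A|^4 .
\]
The quartic term gives a bound on the uniformly local $L^2$ norm for $t\ge1/2$ that is independent of the data. The semigroup of $d\partial_\xi^2+c\partial_\xi$ maps uniformly local $L^r$ to $L^\infty$ with norm $O(t^{-1/(2r)})$ for $t\le1$. Estimate the cubic term in uniformly local $L^1$ by $C\|A\|_\infty$. A singular Gronwall inequality then gives the $L^\infty$ bound. The last assertion follows from the same inequalities, since $2\chi+1=-1$ for $\xi>0$.
\end{proof}

By parabolic regularity, time translates of solutions are precompact for locally uniform convergence. Moreover, if $|w_t-dw_{yy}|\le C(|w|+|w_y|)$, then
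\begin{equation}\label{e:reg}
|w(t,y)|\le C\|w\|_{L^2((t-1,t)\times(y-1,y+1))}.
\end{equation}

For a real-linear map $B$ on $\C$, write $B\ge s$ if $\Re(\bar z\,Bz)\ge s|z|^2$ for all $z$. The derivative of $b|A|^2A$ is $z\mapsto b(2|A|^2z+A^2\bar z)$, which is $\ge(2-|b|)|A|^2$. Our assumption on $\gamma$ says that $|b|<2$. Integrating along a segment, we see that the difference $w=v-\tilde v$ of two solutions satisfies
\begin{equation}\label{e:diff}
\begin{gathered}
w_t=d(w_{\xi\xi}+\eps^2w)-Ww-Bw,\\
B\ge m_0(|A|^2+|\tilde A|^2),\qquad |B|\le3(|A|^2+|\tilde A|^2),
\end{gathered}
\end{equation}
with $m_0=(2-|b|)/6>0$. Define
\begin{equation}\label{e:H}
\zeta(\xi)=\re^{-\frac65\eta_0\max(\xi,0)},\qquad \|A\|_H=\|\zeta\re^{\eta\xi}A\|=\|\zeta v\| .
\end{equation}
This norm is finite for bounded $A$. Since $\frac{12}5|w||w_\xi|\le\frac45|w_\xi|^2+\frac95|w|^2$, we have
\begin{equation}\label{e:en}
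\frac12\frac{\rd}{\rd t}\|\zeta w\|^2\le\eps^2\|\zeta w\|^2-\frac15\|\zeta w_\xi\|^2-\frac15\int_0^\infty\zeta^2|w|^2-m_0\int(|A|^2+|\tilde A|^2)\zeta^2|w|^2 .
\end{equation}

\subsection{Free fronts and trigger fronts}\label{s:32}

Write $S_q(y)=\sin(qy)/q$. Solutions $\re^{\ri\Omega t}U(y)$ of \eqref{e:vk} satisfy
\begin{equation}\label{e:ode}
U''+q^2U=\frac bd\,\re^{-2\eta y}|U|^2U ,
\end{equation}
with $q^2=\kappa^2-\ri\Omega/d$ and $\eta=\eta_\kappa$. In the next lemma, $q^2$ and $\eta$ are free parameters.

\begin{Lemma}\label{l:free}
For $(q^2,\eta)\in\C\times\R$ near $(0,\eta_0)$, there are a solution $U$ of \eqref{e:ode} and a smooth function $Z_-(q^2,\eta)$ with the following properties, uniformly in the parameters. The amplitude $\re^{-\eta y}|U|$ is bounded, and it is bounded away from zero on $y\le0$. The function $\re^{-\eta y}U$ converges exponentially to a plane wave as $y\to-\infty$. Finally,
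\begin{equation}\label{e:Uas}
U(y)=S_q(y+Z_-)+O(\re^{-\eta_0y}),\qquad y\ge0,
\end{equation}
and this expansion may be differentiated twice.
\end{Lemma}
\begin{proof}
As in \cite{GS}, use $z=U'/U$ and $R=\re^{-2\eta y}|U|^2$, so that
\[
z'=-z^2-q^2+(b/d)R,\qquad R'=2(\Re z-\eta)R .
\]
Let first $q=0$ and $\eta=\eta_0$. Since $|\arg(b/d)|<\pi$, there is exactly one equilibrium with $R=R_0>0$, namely $z=\eta+\ri\varkappa=\sqrt{R_0b/d}$. Its characteristic polynomial is
\begin{equation}\label{e:cubic}
(\nu+2\eta)(\nu^2+2\eta\nu-2\eta^2)+\varkappa^2(6\nu-4\eta).
\end{equation}
This cubic has exactly one positive root and is negative on $(-2\eta,0]$. Its roots add up to $-4\eta$, so the other two have real part at most $-2\eta$. The unstable eigenvector has a nonzero $R$-component. Let $U$ correspond to the branch of the unstable manifold on which $R<R_0$ initially.

We claim that $R$ is injective. Suppose that $R(y_1)=R(y_1+s)$ with $s>0$. For a suitable $\theta$, the solution $\re^{\ri\theta-\eta s}U(\cdot+s)$ agrees with $U$ at $y_1$. The difference $w$ solves $dw''=Bw$ with $B\ge0$, decays at $-\infty$, and vanishes at $y_1$. Multiplying by $\bar w$ gives $w=0$. Then $R$ is periodic near $-\infty$, a contradiction.

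Hence $R$ decreases and $U$ is global. A positive limit of $R$ would produce, by translation, a solution with constant $R<R_0$. Such a solution is an equilibrium, which is impossible. So $R\to0$. The origin is a sink with double eigenvalue $-\eta$ for the autonomous equation satisfied by $\re^{-\eta y}U$, and therefore $U=Py+Q+O(\re^{-\eta y})$. The flux $\Re(dU'\bar U)$ vanishes at $-\infty$ and has derivative $|U'|^2+R|U|^2>0$. It cannot tend to zero, so $P\ne0$.

This connection from a hyperbolic wave train to a sink persists for nearby parameters. Variation of constants gives $U=PS_q(y)+Q\cos(qy)+O(\re^{-\eta_0y})$, with $P,Q$ smooth in the parameters. The leading terms equal $\tilde PS_q(y+\tilde Z)$ with $\tilde P\ne0$. Equation \eqref{e:ode} is invariant under
\begin{equation}\label{e:Ua}
U\mapsto U_a,\qquad U_a(y)=a\,U\big(y-\eta^{-1}\log|a|\big),\qquad a\in\C\setminus\{0\},
\end{equation}
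and the choice $a=1/\tilde P$ gives \eqref{e:Uas}.
\end{proof}

We keep the notation $U_a$, fix $c_0>0$ with $m_0\re^{-2\eta y}|U|^2\ge c_0$ on $y\le0$, and set
\begin{equation}\label{e:Z}
Z_0=Z_-(0,\eta_0)+\sqrt{d/2}.
\end{equation}

\begin{Proposition}\label{p:fronts}
For every $j\ge1$, equation \eqref{e:v} has a solution $\re^{\ri\Omega_jt}V_j$ with
\[
V_j(\xi)=\re^{-\eta L_j}U(\xi+L_j)\quad(\xi\le0),\qquad |V_j(\xi)|\le C\re^{-\eta L_j-\eta_0\xi}\quad(\xi\ge0).
\]
Here $L_j=j\pi/\eps+O(1)$, and the parameter of $U$ is $q=j\pi/(L_j+z)$ with $z=Z_0+O(\eps^2)$. The profile $\Phi_j=\re^{-c\xi/(2d)}V_j$ defines a trigger front, and $\omega_j=\omega_\abs+\Omega_j$ satisfies \eqref{e:om}.
\end{Proposition}
\begin{proof}
For $|z-Z_0|\le1$ put $q=j\pi/(L+z)$. The frequency $\Omega=-\ri d(\eps^2-q^2)$ is real if $\Re(dq^2)=\eps^2$. This determines $L=j\pi/\eps-\Re(dz)+O(\eps)$ as a continuous function of $z$, and $L\Im q=O(\eps)$.

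We have $\Re\sqrt{2/d}\ge\sqrt2\eta_0$. Hence, on $\xi>0$, the origin is a saddle for the profile equation of $\Phi$. At $\xi=0$ its stable manifold has the form $V'=-\sqrt{2/d-q^2}\,V+O(|V|^3)$. Define $Z_+=\sqrt{d/2}+O(\eps^2)$ by $\tan(qZ_+)=q/\sqrt{2/d-q^2}$. By \eqref{e:Uas}, the function $\re^{-\eta L}U(\xi+L)$ lies on this manifold at $\xi=0$ if
\[
S_q(L+Z_-+Z_+)=(-1)^jS_q(Z_-+Z_+-z)=O(\re^{-\eta_0L}),
\]
where the right-hand side is a certain continuous function of $z$. This is a fixed point equation $z=Z_0+O(\eps^2)$, which Brouwer's theorem solves. Finally, $\Omega=-|d|^2\Im q^2$ gives \eqref{e:om}. At $\eps=0$ the wave train in Lemma \ref{l:free} has wavenumber $-\alpha\eta_0-\varkappa=k_\lin$, so the group velocity is negative for small $\eps$.
\end{proof}

\subsection{Linear estimates near a wall}\label{s:33}

Let $0<\kappa<1$. To a length $\ell\ge1$ we associate a wavenumber and a time,
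\[
p=p(\ell)=\kappa+1/\ell,\qquad \tau=\tau(\ell)=\ell/p .
\]
Call $\ell$ \emph{nonresonant} if $|\kappa\ell-n\pi|\ge1/4$ for all $n\ge1$. Nonresonant lengths fill a fixed proportion of every interval $(\ell/2,\ell)$.

\begin{Lemma}\label{l:res}
Let $\ell$ be nonresonant. For square integrable data, the problem
\[
u_t=d(u_{yy}+\kappa^2u)+f\quad\text{on }\R\times(0,\ell),\qquad u(\cdot,0)=h,\quad u(\cdot,\ell)=h_1,
\]
has a unique square integrable solution. Write $|\cdot|_2$ for the $L^2$ norm in time, and set $F=p|h_1|_2+\int_0^\ell|f(\cdot,y)|_2\,\rd y$. Then
\begin{equation}\label{e:res}
|u(\cdot,y)|_2\le C\big(|h|_2+\min(y,p^{-1})F\big),\qquad
\Re\int d\,u_y\bar u\,\big|_{y=0}\,\rd t\le C|h|_2\big(p|h|_2+F\big),
\end{equation}
the latter whenever $u_y(\cdot,0)\in L^2$. If $h_1=0$, then also $|u(\cdot,y)|_2\le C\big(|h|_2+\int_0^\ell y'|f(\cdot,y')|_2\,\rd y'\big)$.
\end{Lemma}
\begin{proof}
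Take the Fourier transform in time and set $q^2=\kappa^2-\ri\omega/d$, $s=\Im q\ge0$. The identity $\Re(dq^2)=\kappa^2$ reads $(\Re q-\alpha s)^2=\kappa^2+|d|^2s^2$. It follows that
\begin{equation}\label{e:q}
\big||\Re q|-\kappa\big|\le Cs,\qquad \kappa\le C|q|,\qquad |\omega|\le C|q|s .
\end{equation}
By nonresonance, $q\ell$ stays away from the nonzero multiples of $\pi$. Hence
\[
|S_q(\ell)|\ge\frac{\re^{s\ell}}{C(|q|+1/\ell)},\qquad |S_q(y)|\le\re^{sy}\min(y,|q|^{-1}).
\]
The transformed solution is
\[
u(y)=h\frac{S_q(\ell-y)}{S_q(\ell)}+h_1\frac{S_q(y)}{S_q(\ell)}
+\int_0^\ell\frac{S_q(\min(y,y'))\,S_q(\ell-\max(y,y'))}{d\,S_q(\ell)}f(y')\,\rd y' .
\]
The three kernels are bounded by $C\re^{-sy}$, $C\min(py,1)$ and $C\min(y,y',p^{-1})$. The theorems of Plancherel and Minkowski give the bounds on $u$.

The last two terms contribute at most $C(p|h_1|+\int|f|)$ to $u_y(0)$. For the first term $u_0$, the flux $\Re(du_0'(0)\bar h)$ is at most $C(p+s)|h|^2$. By the equation it also equals $\kappa^2\|u_0\|^2-\|u_0'\|^2\le C\kappa^2s^{-1}|h|^2$. The smaller of these two bounds is at most $Cp|h|^2$.
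\end{proof}

The small factor $p$ in the flux bound allows us to couple the interval to any absorbing medium.

\begin{Definition}[Walls]\label{d:wall}
Let $B(t,y)\ge0$ be bounded and real-linear. The equation
\[
w_t=d(w_{yy}+\kappa^2w)-Bw+f\qquad\text{on }Q_\ell=(-\tau,\tau)\times(-\infty,\ell)
\]
has a wall of width $D$ if $|B|\le D^{-2}\re^{-\eta_0y}$ for $y\ge0$, and one of the following holds.
\begin{enumerate}
\item[(a)] \emph{Interface:} $B\ge c_0$ for $y\le-D$. In this case the weight $\zeta$ below is $1$.
\item[(b)] \emph{Trigger:} $B\ge2$ for $y<0$. In this case $\zeta=\re^{\frac65\eta_0\min(y,0)}$.
\end{enumerate}
We consider solutions with $\zeta w,\zeta w_y\in L^2(Q_\ell)$ and measure them by
\[
X(w,\ell)=p\Big(\frac1{\tau\ell}\iint_{Q_\ell}\zeta^2|w|^2\Big)^{1/2}.
\]
\end{Definition}

The quantity $X$ measures a slope. The function $S^+=S_\kappa(y)1_{y>0}$ has $X(S^+,\ell)\le3$ for all $\ell$.

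\begin{Lemma}\label{l:wall}
Suppose that there is a wall of width $D$, that $D$ is sufficiently large, and that $p\le D^{-2}$. Put $X=X(w,\ell)+(\ell\tau^{-1}\iint_{Q_\ell}\zeta^2|f|^2)^{1/2}$, and let $\langle\cdot\rangle$ denote the root mean square over $|t|<\tau/2$. With constants independent of $D$:
\begin{enumerate}
\item[(i)] $\langle w(\cdot,y)\rangle\le C(D+\min(y,p^{-1}))X$ for $0\le y\le\ell/2$, and $\langle\|\zeta w\|_{L^2(y<0)}\rangle\le CD^{3/2}X$.
\item[(ii)] If $f=0$ and $0<\vartheta<1/8$, there is $a\in\C$ with $|a|\le CX$ and
\[
X(w-aS^+,\vartheta\ell)\le(C\vartheta+C_\vartheta D^{-1})X .
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
In this proof all time integrals are divided by $\tau$.

(i) Choose a nonresonant $\ell'\in(\ell/2,\ell)$ with $p|w(\cdot,\ell')|_2\le CX$. Let $\phi(t)$ be supported in $|t|<\tau$, equal to $1$ for $|t|\le\tau/2$, with $|\phi'|\le4/\tau$. Apply Lemma \ref{l:res} on $(0,\ell')$ to $u=\phi w$, with forcing $\phi'w+\phi f-Bu$, and write $\mathsf h=|u(\cdot,0)|_2$. We obtain $F\le CX+CD^{-2}(\mathsf h+F)$, and so
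\[
F\le CX+CD^{-2}\mathsf h .
\]
Let $E^2=\iint_{y<0}\zeta^2|u_y|^2+\iint_{y<-D}\zeta^2|u|^2$. Poincar\'e's inequality gives
\[
\mathsf h^2\le CDE^2,\qquad \iint_{y<0}\zeta^2|u|^2\le CD^2E^2 .
\]
Multiply the equation for $u$ by $\zeta^2\bar u$ and integrate over $y<0$, as in \eqref{e:en}. Use the flux bound in \eqref{e:res}, and note that $\zeta(\phi'w+\phi f)$ has norm at most $C\ell^{-1/2}X$. This gives
\[
E^2\le C\mathsf h(p\mathsf h+F)+C\kappa^2D^2E^2+CD\ell^{-1/2}EX\le CD^{-1}E^2+CD^{1/2}EX .
\]
Hence $E\le CD^{1/2}X$, $\mathsf h\le CDX$ and $F\le CX$, and (i) follows.

(ii) Choose a nonresonant $\ell''\in(\ell/4,\ell/2)$. On $(0,\ell'')$, let $w_1$ be the solution from Lemma \ref{l:res} with $h=w(\cdot,0)$, $h_1=0$ and $f=-Bw$, where the data are set to zero for $|t|>\tau/2$. By (i) and the last bound of that lemma, $|w_1(\cdot,y)|_2\le CDX$. The remainder $w_2=w-w_1$ solves the homogeneous equation for $|t|<\tau/2$, vanishes at $y=0$, and satisfies $\langle w_2(\cdot,y)\rangle\le CX/p$. We claim that
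\begin{equation}\label{e:int}
p|\partial_t^mw_2|+|\partial_t^m\partial_yw_2|\le C\tau^{-m}X\qquad(m=0,1;\ |t|<\tau/4,\ 0\le y<\ell/8).
\end{equation}
Split off from $w_2$ the solution generated by its boundary values at $\ell''$. For $y<\ell/8$, the multiplier $S_q(y)/S_q(\ell'')$ and $p^{-1}$ times its $y$-derivative are $O(\re^{-s\ell/9})$. By \eqref{e:q}, $|\omega|\tau\le C(1+s\ell)^2$. So the Cauchy--Schwarz inequality in $\omega$ gives \eqref{e:int} for this part. The rest is a Dirichlet series $\sum a_n\re^{dr_nt}\sin(q_ny)$ with $q_n=n\pi/\ell''$ and $r_n=\kappa^2-q_n^2$. Its mean square bound gives
\[
|a_n|\le Cp^{-1}X(1+\tau|r_n|)^{1/2}\re^{-\tau|r_n|/2}.
\]
Since $\tau|r_n|\ge|\kappa\ell''-n\pi|/C$ and $q_n\le Cp(1+\tau|r_n|)$, summation proves \eqref{e:int}.

Now set $a=\partial_yw_2(0,0)$ and use
\[
w_2(t,y)=\partial_yw_2(t,0)S_\kappa(y)+d^{-1}\int_0^yS_\kappa(y-y')\,\partial_tw_2(t,y')\,\rd y' .
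\]
On $Q_{\vartheta\ell}\cap\{y>0\}$ we have $|t|\le\vartheta\tau$ and $|S_\kappa|\le2/p(\vartheta\ell)$. Therefore $p(\vartheta\ell)|w_2-aS_\kappa|\le C\vartheta X$. The function $w_1$ and the region $y<0$ contribute at most $C_\vartheta pDX$.
\end{proof}

\subsection{Regularity of the interface}\label{s:34}

The next result excludes short excursions of the interface. A small mean slope on one box, however large, moves the interface back at the central time.

\begin{Proposition}\label{p:reg}
For all sufficiently large $D$ the following holds. Let $\kappa\le\frac12D^{-2}$ and $\ell\ge2D^2$. Let $v$ solve \eqref{e:vk} on $Q_\ell$, with
\[
|A|\le M,\qquad |A|\le D^{-2}\re^{-\eta_0y/2}\ \text{ for }y\ge0,\qquad X(v,\ell)\le D^{-8}.
\]
Then $|A(0,y)|\le D^{-2}\re^{-\eta_0(y+2)/2}$ for $-2\le y\le\ell-1$.
\end{Proposition}
\begin{proof}
The wake of $v$ need not be absorbing, so we compare $v$ with fronts that supply a wall. Let $U_a$ be the stationary solutions \eqref{e:Ua} with $q=\kappa$ and $\eta=\eta_\kappa$. Put $a_*=D^{-8}$ and consider the annulus $a_*\le|a|\le C_1a_*$. The constant $C_1$ is chosen below, independently of $D$.

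For $a$ in this annulus, the interface of $U_a$ lies at $y=-O(\log D)$. For $y\ge0$, its amplitude $\re^{-\eta_\kappa y}|U_a|$ is at most $C|a|^{3/4}\re^{-\eta_0y/2}$. By \eqref{e:diff}, the equation for $v-U_a$ has a wall of width $D$. Differentiating \eqref{e:Ua} in $a$ and using Lemma \ref{l:free}, we find, for $a,a'$ in the annulus and $\ell'\ge1$,
\begin{equation}\label{e:lip}
\begin{gathered}
X(U_a-aS^+,\ell')\le CDp(\ell')|a|,\\
X\big(U_a-U_{a'}-(a-a')S^+,\ell'\big)\le CDp(\ell')|a-a'| .
\end{gathered}
\end{equation}
Fix $\vartheta$, and then take $D$ large, so that the factor in Lemma \ref{l:wall}(ii) is at most $1/4$. Let $\ell_n=\vartheta^n\ell$. We construct $a_n$ inductively and write $X_n=X(v-U_{a_n},\ell_n)$. Start with $a_0=a_*$, so that $X_0\le6a_*$.

As long as $\ell_n\ge2D^2$, Lemma \ref{l:wall}(ii) provides a correction $a'$ with $|a'|\le CX_n$. Let $a_{n+1}$ be a point of $\{|a|\ge a_*\}$ closest to $a_n+a'$. Then $|a_{n+1}-a_n|\le CX_n$. By \eqref{e:lip}, either
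\[
X_{n+1}\le\tfrac12X_n,\qquad\text{or}\qquad |a_{n+1}|=a_*\ \text{ and }\ X_{n+1}\le\tfrac12X_n+3a_* .
\]
Thus $X_n\le6a_*$ throughout. The $X_n$ decay geometrically after each visit of $a_n$ to the inner circle, so $|a_n|\le(1+12C)a_*$. This determines $C_1$ and closes the induction.

It follows that $X(v,\ell')\le Ca_*$, and hence $\iint_{Q_{\ell'}}|v|^2\le Ca_*^2\ell'^5$, for $2D^2\le\ell'\le\ell$. By \eqref{e:reg},
\[
|A(0,y)|\le CD^{-8}(D^2+|y|)^{5/2}\re^{-\eta_\kappa y}\le CD^{-3}\re^{-\eta_0y/2},
\]
which proves the claim.
\end{proof}

We now fix $D$ and allow constants to depend on it. The \emph{interface distance} of a solution is
\[
\Lambda(t)=\sup\big\{L\ge0:\ |A(t,\xi)|\le D^{-2}\re^{-\eta_0(\xi+L)/2}\text{ for }-L\le\xi\le0\big\}\in[0,\infty],
\]
with $\sup\emptyset=0$. If the condition holds for $L$, it holds strictly for all smaller values. Hence $\Lambda$ is continuous under locally uniform convergence of $A(t,\cdot)$. For the front $\Phi_j$ we have $\Lambda=L_j+O(1)$.

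\subsection{Solutions that stay near the trigger}\label{s:35}

\paragraph{Dirichlet modes.}
Let $L\ge1/(C\eps)$, $y=\xi+L$, and $\tau=\tau(L/2)\asymp L/\eps$, where $\kappa=\eps$. Put $q_n=n\pi/L$ and $r_n=\eps^2-q_n^2$. If $w_t=d(w_{yy}+\eps^2w)+f$ on $(0,L)$, then $\hat w_n=\frac2L\int_0^Lw\sin(q_ny)\,\rd y$ solves
\begin{equation}\label{e:mode}
\frac{\rd\hat w_n}{\rd t}=dr_n\hat w_n+\frac{2q_n}Lg_n,\qquad g_n=d\big(w|_{y=0}-(-1)^nw|_{y=L}\big)+\int_0^LfS_{q_n}\,\rd y .
\end{equation}
All $|g_n|$ are bounded by $g=|d|(|w|_{y=0}|+|w|_{y=L}|)+\int_0^Ly|f|\,\rd y$. Let $j\ge0$ be an integer closest to $\eps L/\pi$. For $n\ne j$ we have $|r_n|\ge|n-j|(\eps+q_n)/L$, so there is $c_1>0$ with $\tau|r_n|\ge2c_1$. Define
\[
\nn h_{t_0}^2=\frac1\tau\int\re^{-2c_1|t-t_0|/\tau}|h(t)|^2\,\rd t .
\]
For a bounded solution on the whole time axis, integrate stable modes from $-\infty$ and unstable modes from $+\infty$. This gives $\nn{\hat w_n}_{t_0}\le C\nn g_{t_0}/|n-j|$, and so
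\begin{equation}\label{e:nonres}
\sum_{n\ne j}\nn{\hat w_n}_{t_0}^2\le C\nn g_{t_0}^2 .
\end{equation}
Lemma \ref{l:wall}(i) extends to these norms by summation over time windows.

\paragraph{The closest approach is resonant.}
We say that $v$ is \emph{$K$-close to $V_j$} at time $t$ if
\begin{equation}\label{e:close}
\|\zeta(v(t)-aV_j)\|<K\eps\|\zeta V_j\|\quad\text{for some $a\in\C$ with }\big|\log|a|\big|<K .
\end{equation}

\begin{Proposition}\label{p:entire}
There is a constant $K$ with the following property. Let $A$ be a solution for all $t\in\R$, with $|A|\le M$ and $L:=\Lambda(0)=\inf_t\Lambda(t)<\infty$. Then $|L-L_j|<K$ for some $j\ge1$, and $v$ is $K$-close to $V_j$ at some time.
\end{Proposition}
\begin{proof}
\emph{Step 1: $L\ge1/(C\eps)$.} For $L_0\ge1$, the bound $|v|\le M\re^{\eta\xi}$ and Poincar\'e's inequality give
\[
\|\zeta v\|^2\le CL_0^2\Big(\|\zeta v_\xi\|^2+\int_0^\infty\zeta^2|v|^2\Big)+C\re^{-2\eta L_0}.
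\]
Take $L_0=1/(C\eps)$ with $C$ large. Then \eqref{e:en}, with $\tilde v=0$, gives $\frac\rd{\rd t}\|\zeta v\|^2\le-\eps^2\|\zeta v\|^2+C\eps^2\re^{-2\eta L_0}$. So $\|\zeta v\|\le C\re^{-\eta L_0}$ at all times, and $L\ge L_0-C$ by \eqref{e:reg}.

\emph{Step 2: resonance.} Let $u=\re^{\eta L}v$, $\nn\cdot=\sup_{t_0}\nn\cdot_{t_0}$ and $\mc X=\eps L^{-1/2}\nn{\|\zeta u\|}<\infty$. We have $|u|\le M\re^{\eta y}$ for $y\le0$, and $f=-b|A|^2u=O(\re^{-\eta_0y/2})$ on $(0,L)$. In the coordinate $-\xi$, with $\ell=L/2$, there is a wall at the trigger. Lemma \ref{l:wall}(i) bounds $\nn{u|_{\xi=0}}$ and $\nn{\|\zeta u\|_{L^2(\xi>0)}}$ by $C\mc X$. Thus $\nn g\le C(1+\mc X)$, and \eqref{e:nonres} gives
\begin{equation}\label{e:one}
\nn{\|\zeta(u-\hat u_j\sin(q_jy)1_{(0,L)})\|}\le CL^{1/2}(1+\mc X),\qquad \mc X\le C\eps\big(\nn{\hat u_j}+1\big),
\end{equation}
where $\hat u_0=0$. For $j\ge1$, equation \eqref{e:mode} also gives $\nn{\hat u_j}\le C(1+\mc X)/|\eps L-j\pi|$. If $j=0$ or $|L-j\pi/\eps|\ge K_1$, with $K_1$ large, we conclude that $\mc X\le C(\eps+1/K_1)$.

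On the other hand, any bound $\mc X\le C$ forces
\begin{equation}\label{e:low}
X(u,L/2)>D^{-8}.
\end{equation}
Indeed, otherwise Proposition \ref{p:reg} applies on $y\le L/2-1$. On the rest of $(0,L)$, \eqref{e:reg} gives $|A|\le CL^3\re^{-\eta y}$. Together these imply $\Lambda(0)\ge L+2$, which is false. For large $K_1$ we therefore have $j\ge1$ and $|L-j\pi/\eps|<K_1$. In particular $\tau|r_j|\le C\eps$.

\emph{Step 3: the amplitude.} Fix $t_1$, and put $a=q_j\hat u_j(t_1)$ and $w=u-aS_{q_j}(y)$. By \eqref{e:mode}, $\hat u_j$ varies by at most $C(1+\mc X)$ on $|t-t_1|<\tau$. By \eqref{e:one}, the root mean square of $w$ over this window and $0<y<L$ is at most $C(1+\mc X)$. The forcing in the equation for $w$ is $f+dr_jaS_{q_j}$, and its $L^1$ norm in $y$ is at most $C(1+\eps\mc X)$. Apply Lemma \ref{l:res} to $\phi w$, with $\phi$ and $\ell'$ chosen as in the proof of Lemma \ref{l:wall}. It gives $\langle w|_{y=1}\rangle\le C(1+\eps\mc X)$. Since $u$ is bounded at $y=1$, we get $|a|\le C(1+\eps\mc X)$ for every $t_1$. Now \eqref{e:one} gives $\mc X\le C$, and so $|a|\le C$.

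Take $t_1=0$. Then $X(u,L/2)\le C(|a|+\eps)$, and \eqref{e:low} gives $|a|\ge1/C$. By Proposition \ref{p:fronts}, $\re^{\eta L_j}V_j=S_{q_j}(y)+O(1)$ on $(0,L)$, and its norm outside this interval is $O(1)$. Its total norm is comparable to $L^{1/2}/\eps$. This proves \eqref{e:close} at some time in $(-\tau,\tau)$.
\end{proof}

\paragraph{Drift of the resonant mode.}
We now justify the reduced equation of Section \ref{s:2} near its equilibria.

\begin{Proposition}\label{p:lock}
Let $K$ be given and let $\eps$ be small, depending on $K$. For each $j\ge1$ there are constants $T_j$ and $C_j$, depending also on $\eps$ and $K$, with the following property. Suppose that $\Lambda(t)\ge L_j-K$ for all $t\ge T\ge2$, and that $v$ is $K$-close to $V_j$ at a time $t_*\ge T+T_j$. Then, for some $\theta\in\R$,
\[
\|\zeta(v(t)-\re^{\ri(\Omega_jt+\theta)}V_j)\|\le C_j\re^{-\varrho_j(t-t_*)}\quad(t\ge t_*),\qquad \varrho_j=\frac{\eps^3}{C(K)\,j}.
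\]
\end{Proposition}
\begin{proof}
Constants may depend on $K$. Put $u=\re^{\eta L_j}v$, $\varphi=\re^{\eta L_j}V_j$ and $N(u)=b\re^{-2\eta(\xi+L_j)}|u|^2u$. Let $D_1$ be a large constant, and use Dirichlet modes with $L=L_j-D_1/2$. Then $\hat\varphi_j=q_j^{-1}+O(1)$ and $\tau|r_j|\le C\eps$. Define
\[
a(t)=\hat u_j(t)/\hat\varphi_j,\qquad \sigma(t)=\log|a(t)| .
\]
By hypothesis $|\sigma(t_*)|\le K+1$. Fix any $t_0\ge t_*$ with $|\sigma(t_0)|\le K+1$, and write $a_0,\sigma_0$ for the values at $t_0$. We use two comparison functions,
\[
\Psi=\re^{\ri\Omega_j(t-t_0)}a_0\varphi,\qquad \Psi^-=\re^{\ri\Omega_j(t-t_0)}U_{a_0}(\xi+L_j).
\]
The second is an exact solution on $\xi<0$. There, $\Delta=\Psi^--\Psi$ satisfies $|\Delta|\le C|\sigma_0|\min(1,\re^{\eta y})$.

Let $w=u-\Psi$, so that $\hat w_j(t_0)=0$. Let $\nn\cdot$ be the norm $\nn\cdot_{t_0}$ restricted to $t\ge T+\tau$, and set $E=\eps L^{-1/2}\nn{\|\zeta w\|}$. This restriction creates additional terms in Lemma \ref{l:wall} and in \eqref{e:nonres}. They come from the window $[T,T+\tau]$ and from the stable modes at time $T+\tau$. Since $|A|\le M$, they are at most $C_j\re^{-c_1(t_0-T)/\tau}$. We write $\mathfrak e$ for any term with such a bound.

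For large $D_1$, the equation for $u-\Psi^-$ has a wall of width $D_1$ at $\xi=-L$. The equation for $w$ has one at the trigger. Its forcing has modulus $\big||a_0|^2-1\big|\,|a_0N(\varphi)|$, which contributes $O(\eps|\sigma_0|)$ on $\xi>-L/2$. Lemma \ref{l:wall}(i), with $\ell=L/2$, therefore gives
\begin{equation}\label{e:ends}
\nn{(u-\Psi^-)|_{y=0}}+\nn{w|_{y=L}}+\nn{\textstyle\int_0^Ly|N(u)-N(\Psi^-)|\,\rd y}\le C(E+\eps|\sigma_0|)+\mathfrak e .
\end{equation}
In the integral we used $|B|\le\re^{-\eta_0y}$, and for $y>L/4$ simply the $L^2$ bound. The same bound holds for the norms of $u-\Psi^-$ on $y<0$ and of $\zeta w$ on $\xi>0$.

On $(0,L)$, the forcing in the equation for $w$ is
\[
f=-\big(N(u)-N(\Psi^-)\big)-d(\Delta_{yy}+q^2\Delta),
\]
with $q$ from Proposition \ref{p:fronts}. By \eqref{e:ode}, the last term is $O(|\sigma_0|\re^{-\eta_0y})$. So $\nn g\le C(E+|\sigma_0|)+\mathfrak e$. Integrating \eqref{e:mode} from $t_0$ gives $\nn{\hat w_j}\le C\nn g$. Together with \eqref{e:nonres}, this yields $E\le C\eps(E+|\sigma_0|)+\mathfrak e$. Hence the right-hand side of \eqref{e:ends} is at most $C\eps|\sigma_0|+\mathfrak e$.

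Up to errors of this size in $\nn\cdot$, we may now compute $g_j$. Replace $S_{q_j}$ by $S_q$, integrate by parts, and use \eqref{e:Uas}:
\[
g_j\approx d\Delta|_{y=0}-d\int_0^L(\Delta_{yy}+q^2\Delta)S_q\,\rd y=-d\,(\Delta_yS_q-\Delta S_q')\big|_{y=L}\approx-\frac{d\sigma_0}{\eta}a_0\re^{\ri\Omega_j(t-t_0)} .
\]
The last step uses $S_q'(y+z)S_q(y)-S_q(y+z)S_q'(y)=-S_q(z)$, and the fact that $\Psi^-$ is $\Psi$ shifted by $\sigma_0/\eta$. We have $\hat w_j=\hat\varphi_j(a(t)-\re^{\ri\Omega_j(t-t_0)}a_0)$ and $\Omega_j\tau=O(\eps)$. Integrating \eqref{e:mode} over $[t_0,t_0+\tau]$ gives
\[
\re^{-\ri\Omega_j\tau}a(t_0+\tau)=a_0\big(1-hd\sigma_0+O(\eps^2\sigma_0)\big)+\mathfrak e,\qquad h=\frac{2q_j^2\tau}{\eta L}\asymp\eps .
\]
Since $\Re d=1$, it follows that $|\sigma(t_0+\tau)|\le(1-h/2)|\sigma(t_0)|+\mathfrak e$.

Choose $T_j$ so large that $\mathfrak e\le\eps^2$. We may then iterate along $t_n=t_*+n\tau$. The sequence $\sigma(t_n)$ decays exponentially in time, at a rate comparable to $h/\tau\asymp\eps^3/j$. The sequence $\re^{-\ri\Omega_jt_n}a(t_n)$ converges at the same rate to some $\re^{\ri\theta}$. The bound on $E$ proves the claim in mean square over time windows, and \eqref{e:en} makes it pointwise in time.
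\end{proof}

\subsection{Solutions that leave the trigger}\label{s:36}

\begin{Proposition}\label{p:leave}
If $\Lambda(t)\to\infty$, then $\Lambda(t)\ge\beta t^{2/3}$ for large $t$, with $\beta=\beta(\eps)>0$.
\end{Proposition}

\paragraph{Barriers.}
Let $L_-=\pi/(2\eps)$, and let $L_+>L_-$ be any odd multiple of $L_-$. A \emph{barrier} is a solution $L(t)$, increasing from $L_-$ to $L_+$, of
\[
L\dot L=G(L):=\Big(1+\eps^{11/5}\min(L-L_-,\,L_+-L)\Big)^{1/2}-1 .
\]
Barriers are slow only near the nonresonant lengths $L_\pm$. From $G(1+G)\le\eps^{11/5}L$ and $|G'|\le\eps^{11/5}/(1+G)$ we get
\begin{equation}\label{e:Ldd}
0<\dot L\le\eps^{11/5},\qquad |\ddot L|\le2\eps^{11/5}\min(1,G)L^{-2}.
\end{equation}
Define $\kappa(t)$ by $c_\kappa=c-\dot L$, so that $\kappa^2=\eps^2+\eta\dot L-\dot L^2/(4|d|^2)=\eps^2(1+o(1))$. Here and below, $o(1)$ refers to $\eps\to0$. Set
\[
\ell=\frac L{2\sqrt{1+G}},\qquad \rho=\frac{\eps\sqrt{1+G}}L,\qquad \mu=\eps^{3/5}.
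\]
Then $\ell\ge\max(1/\eps,L^{3/4})/C$, $p(\ell)\asymp\eps$ and $\tau(\ell)\asymp1/\rho$. The logarithmic derivatives of $L$, $1+G$ and $\rho$ are $O(\mu^2\rho)$. Moreover,
\begin{equation}\label{e:straight}
|\ddot L|\,\tau(\tau+L)=o(1).
\end{equation}

We straighten the barrier by an Appell transformation. With $x=\max(-\xi,0)/L$, put
\[
u=\exp\Big(\eta L-\frac G{4|d|^2}+\frac{Gx^2}{4d}\Big)v .
\]
A direct computation gives, in the variables $(t,x)$ with $0<x<1$,
\begin{equation}\label{e:app}
u_t=\frac d{L^2}u_{xx}+(\kappa^2+\ri\alpha\eps^2+\mc V)u-b|A|^2u,\qquad
\mc V=-\frac{\dot L}{2L}+L\ddot L\Big(\frac{x^2}{4d}-\frac1{4|d|^2}\Big).
\end{equation}
By \eqref{e:Ldd}, $\mc V=O(\mu^2\rho)$. With $y=\xi+L\in[0,L]$,
\begin{equation}\label{e:uA}
|u|=|A|\exp\Big(\eta_\kappa y+\frac{Gy^2}{4|d|^2L^2}\Big)\le|A|\re^{\eta y}.
\end{equation}
We measure $u$ by $Y_-=\ell^{-1}\int_{-L}^0|u|^2\rd\xi$ and $Y_+=\int_0^\infty\zeta^2|u|^2\rd\xi$.

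Suppose now that $\Lambda\to\infty$. Then $v\to0$ in $L^2(\xi<0)$, and so $\|\zeta v\|\to0$ by \eqref{e:en}. We can therefore fix $T_0$, independently of $L_+$, such that for $t\ge T_0-\eps^{-3}$ we have $|A|\le M$ and $\Lambda\ge L_-+1$, and also $Y_\pm(t)\le1$ whenever $L(t)\le L_-+1$.

\begin{Lemma}[No touching]\label{l:touch}
Let $L$ be a barrier with $L(T_0)\le L_-+1$ and $\Lambda\ge L$ on $[T_0,\infty)$. Then $\Lambda\ge L+1$ on $[T_0,\infty)$.
\end{Lemma}
\begin{proof}
\emph{Step 1: passage through resonance.} Let $\hat u_n=2\int_0^1u\sin(n\pi x)\,\rd x$, $q_n=n\pi/L$ and $r_n=\kappa^2-q_n^2$. By \eqref{e:app}, $\frac\rd{\rd t}\hat u_n=\lambda_n\hat u_n+f_n$ with $\Re\lambda_n=r_n$. Since $\Lambda\ge L$, the function $u$ is bounded at $x=1$, and $|A|^2|u|\le\re^{-\eta_0y/2}$. As in \eqref{e:mode},
\[
|f_n|\le C\frac{q_n}L\big(1+|u|_{\xi=0}|\big)+|\widehat{(\mc Vu)}_n| .
\]
Put $s_n=r_n/\rho$. Using \eqref{e:Ldd}, we find
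\begin{equation}\label{e:sn}
\frac{\dot s_n}\rho=(2+o(1))\frac G{1+G}+O(\mu^2|s_n|),\qquad G+s_n^2\ge\frac{\mu^2}C .
\end{equation}
For the second bound, note that $G\ge\mu^2/C$ unless $\eps L$ is within $1/2$ of $\eps L_-$ or $\eps L_+$. In that case $|\kappa-\eps|L\le CG/\eps=o(1)$, so $|\kappa L-n\pi|\ge1$ and $|s_n|\ge1/C$.

We use the multiplier $m_n=m(s_n)$, where $m(s)=s/(1+s^2)$. By Young's inequality,
\[
\frac\rd{\rd t}\big(m_n|\hat u_n|^2\big)\ge\rho\Big(m'(s_n)\frac{\dot s_n}\rho+s_nm_n\Big)|\hat u_n|^2-\frac{\rho|f_n|^2}{\rho^2+r_n^2}.
\]
For $|s|\ge1$ we have $sm\ge1/2$, $|m'|\le1/8$ and $|sm'|\le1$. For $|s|\le1$ we have $m'\ge0$ and $sm\ge s^2/2$, and $m'\ge1/3$ if $|s|\le1/2$. By \eqref{e:sn}, the bracket is therefore at least $(\mu^2+m_n^2)/C$.

Fix $t_0\ge T_0$, and let $\varpi(t)=\exp(-c_2\mu|\int_{t_0}^t\rho|)$ with a small constant $c_2$. Multiply the last inequality by $\varpi\sqrt{1+G}$, integrate over $[T_0,\infty)$, and sum over $n$. The derivative of the weight is absorbed, since $\mu|m_n|\le\mu^2+m_n^2$. So is the term containing $\mc V$, since $|\mc V|^2/\rho^2\le C\mu^4$. We also have $Y_-=\sqrt{1+G}\sum|\hat u_n|^2$ and
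\[
\sum_n\frac{(q_n/L)^2}{\rho^2+r_n^2}\le\sum_n\frac C{1+G+(\kappa L-n\pi)^2}\le\frac C{\sqrt{1+G}} .
\]
The boundary term at $T_0$ is at most $1$. The one at infinity vanishes, since $u$ is bounded on $0<x<1$. As $\int\varpi\rho\le C/\mu$, we obtain
\begin{equation}\label{e:carl}
\mu^2\int_{T_0}^\infty\varpi\rho\,Y_-\le\frac C\mu+C\int_{T_0}^\infty\varpi\rho\,|u|_{\xi=0}|^2 .
\end{equation}

\emph{Step 2: the trigger.} Freeze $\kappa$ and $\ell$ at a time $t_1\ge T_0$. The function $\re^{d(\kappa^2-\eps^2)(t-t_1)}v$ solves an equation with a wall at the trigger. By \eqref{e:straight}, its modulus on the corresponding box is comparable to a constant multiple of $|u|$. Apply Lemma \ref{l:wall}(i) and sum over windows with bounded overlap:
\[
\int_{T_0}^\infty\varpi\rho\,\big(|u|_{\xi=0}|^2+Y_+\big)\le C+C\eps^2\int_{T_0}^\infty\varpi\rho\,(Y_-+Y_+).
\]
The constant term accounts for windows that reach below $T_0$. Since $\eps^2\ll\mu^2$, this and \eqref{e:carl} give
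\begin{equation}\label{e:Y}
\int_{T_0}^\infty\varpi\rho\,(Y_-+Y_+)\le C\mu^{-3}.
\end{equation}

\emph{Step 3: the interface.} Freeze $\kappa$ and $\ell$ at $t_0$, and pass to the tangent frame
\[
\tilde y=\xi+L(t_0)+\dot L(t_0)(t-t_0)-1 .
\]
It has speed $c_\kappa$, and the box $Q_\ell$ centered at $t_0$ lies behind the trigger. Let $\tilde v$ be the corresponding solution of \eqref{e:vk}. By \eqref{e:straight}, $\xi+L(t)=\tilde y+1+o(1)$ on the box, so the pointwise hypotheses of Proposition \ref{p:reg} hold. By \eqref{e:uA}, $|\tilde v|\asymp|u|$ for $0\le\tilde y\le\ell$. Hence \eqref{e:Y} gives
\[
X(\tilde v,\ell)^2\le C\eps^2\mu^{-3}=C\eps^{1/5}.
\]
Proposition \ref{p:reg} now bounds $|A(t_0,\cdot)|$ for $-2\le\tilde y\le\ell-1$. Between there and the trigger, \eqref{e:uA}, \eqref{e:Y} and \eqref{e:reg} give $|A|\le CL^3\re^{-\frac34\eta_0\tilde y}$. This is a stronger bound, because $\ell\ge L^{3/4}/C$. Thus $\Lambda(t_0)\ge L(t_0)+1$.
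\end{proof}

\begin{proof}[Proof of Proposition \ref{p:leave}]
Fix $L_+$, and let $L$ be the barrier with $L(T_0)=L_-+1$. Since $\Lambda\to\infty$, we have $\Lambda\ge L(\cdot-s)$ on $[T_0,\infty)$ for a large integer $s$. By Lemma \ref{l:touch} and $\dot L\le1$, we may replace $s$ by $s-1$, and continue until $s=0$. The barrier reaches $L_+-1$ after a time at most $C_\eps L_+^{3/2}$. So $\Lambda(t)\ge L_+-1$ for $t\ge T_0+C_\eps L_+^{3/2}$, for every odd multiple $L_+$ of $L_-$.
\end{proof}

\subsection{The wake of a locked solution}\label{s:37}

Convergence in $H$ at the rate $\varrho_j$ controls the wake to a depth of order $\eps^3t/j$. The proof of genericity needs a greater depth. We gain it by expanding the slowly decaying part of the solution. No stability of the wave train is used.

\begin{Proposition}\label{p:wake}
Suppose that $\psi=\re^{-\ri(\omega_jt+\theta)}A-\Phi_j$ satisfies $\|\psi(t)\|_H=O(\re^{-\varrho_jt})$. Then $\psi\to0$ exponentially, uniformly on $\xi\ge-\beta_jt$, where $\beta_j=\eps/(Cj)$.
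\end{Proposition}
\begin{proof}
In this proof, multiplicative constants in decay and growth estimates may depend on $\eps$, $j$ and the solution. The constants $\varsigma$, $c_3$, $C_2$ and $C_3$ do not. Write $\varrho=\varrho_j$ and $\psi_t=\mc A\psi+\mc N(\psi)$. Here $\mc A$ is the linearization at $\Phi_j$, and $\mc N$ consists of quadratic and cubic terms with bounded coefficients. We view this as a real system and complexify where needed. For a small $\varsigma\in(0,\eta_0/20)$, let $\|\psi\|_{H'}=\|\re^{\varsigma|\xi|}\psi\|_H$. We need three facts.

(a) Let $\tilde\psi$ be bounded, with $|\tilde\psi|\le|\Phi_j|/2$ on $\xi\le-L_j$, and suppose that it solves the equation up to a residual $\mc R$. In \eqref{e:diff} we then have $B\ge c_0/4$ on $\xi\le-L_j$. The computation leading to \eqref{e:en} gives
\[
\frac\rd{\rd t}\|\psi-\tilde\psi\|_{H'}^2\le-2c_3\|\psi-\tilde\psi\|_{H'}^2+C\|\psi-\tilde\psi\|_H^2+C\|\mc R\|_{H'}^2 .
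\]

(b) The operator $\mc A$ is sectorial on $H$. Subtracting the indicator function of $[-L_j,0]$ is a relatively compact perturbation, and it moves the numerical range into $\Re\lambda\le-c_3$. So the spectrum in $\Re\lambda>-c_3$ consists of isolated eigenvalues of finite multiplicity. By \eqref{e:diff} and \eqref{e:en}, they satisfy $|\Im\lambda|\le C_2(\eps^2+|\Re\lambda|)$. Those with $\Re\lambda\le-\varrho$ therefore lie in the set
\[
\Sigma=\{\lambda:\ \Re\lambda\le-\varrho,\ |\lambda|\le\Gamma|\Re\lambda|\},\qquad \Gamma\asymp\eps^2/\varrho\asymp j/\eps ,
\]
which is closed under addition.

(c) Let $C_3|\lambda|\le s\le\eta_0/4$, with $C_3$ large. If $\phi\in H$ and $(\lambda-\mc A)\phi=O(1+\re^{-s\xi})$, then $|\phi|+|\phi'|=O(1+\re^{-s\xi})$. To see this near $-\infty$, factor out $\Phi_j$. The resulting first-order system converges exponentially to one with constant coefficients. At $\lambda=0$ its eigenvalues are $0$ and, up to $o(1)$, the roots of \eqref{e:cubic}. For small $\lambda$, one eigenvalue is $O(\lambda)$, one has positive real part, and two have real part below $-3\eta_0/2$. None has real part in $[-\eta,-s]$, so the claim follows from the exponential dichotomy. At $+\infty$, no spatial eigenvalue has real part in $[0,\frac65\eta_0-\eta]$, and the same argument applies.

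Put $\beta_0=1/(C_3\Gamma)$ and $\mu_*=\beta_0\eta_0/20<c_3$. Let $\mc P$ be the class of real finite sums of terms
\[
t^m\re^{\lambda t}\phi(\xi),\qquad \lambda\in\Sigma,\qquad \phi=O(1+\re^{-|\Re\lambda|\xi/\beta_0}).
\]
We call $|\Re\lambda|$ the rate of such a term. The class $\mc P$ is closed under products. Its elements are $O(\re^{-\varrho t/3})$ on $\xi\ge-\beta_0t/2-1$. If all rates are at most $3\mu_*$, then the $H'$ norm on $\xi\le-\beta_0t/2$ is $O(\re^{-2\mu_*t})$. The last statement also holds for bounded functions.

We prove the following for some $\mu\in[\mu_*/2,\mu_*)$. There is $P\in\mc P$, with $P_\xi\in\mc P$ and all rates at most $\mu$, such that
\begin{equation}\label{e:ind}
\|\psi-P\|_H=O(\re^{-\mu t}),\qquad \mc R:=\mc AP+\mc N(P)-P_t\in\mc P\ \text{ has rates in }(\mu,3\mu_*].
\end{equation}
For $\mu=\varrho/2$, take $P=0$. Assume \eqref{e:ind} for some $\mu<\mu_*/2$. Cut $P$ off smoothly on $[-\beta_0t/2-1,-\beta_0t/2]$ and apply (a) for large $t$. This gives $\|\psi-P\|_{H'}=O(\re^{-\mu t})$. By \eqref{e:reg}, $|\psi|\le C\min(1,\re^{-\varrho t+\eta|\xi|})$. Hence $\re^{-\varsigma|\xi|}|\psi|\le C\re^{-\varrho't}$, with $\varrho'=\varsigma\varrho/\eta$. Splitting the line at $-\beta_0t/2$, we find
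\[
\|\mc N(\psi)-\mc N(P)\|_H=O(\re^{-(\mu+\varrho')t}).
\]
Thus $r=\psi-P$ solves $r_t=\mc Ar+\mc R+O(\re^{-(\mu+\varrho')t})$ in $H$.

Choose $\mu'\in(\mu+\varrho'/2,\mu+\varrho')$ different from the rates of the eigenvalues and of $\mc R$. Splitting the spectrum at $\Re\lambda=-\mu'$ gives $r=P_1+O(\re^{-\mu't})$. Here $P_1$ is a finite sum of terms $t^m\re^{\lambda t}\phi$ with $\phi\in H$. Its exponents are eigenvalues of $\mc A$ or exponents of $\mc R$, and their rates lie in $[\max(\mu,\varrho),\mu')$. Moreover, $\partial_tP_1-\mc AP_1$ is the part of $\mc R$ with rates below $\mu'$. Apply (c) with $s=|\Re\lambda|/\beta_0$, descending in $m$. This shows that $P_1$ and $\partial_\xi P_1$ belong to $\mc P$. All rates in $\mc N(P+P_1)-\mc N(P)$ are at least $\mu+\varrho>\mu'$. So $P+P_1$ satisfies \eqref{e:ind} with $\mu'$. After finitely many steps, $\mu\ge\mu_*/2$.

Finally, let $\beta_j=\mu_*/(4\eta)$. By \eqref{e:ind} and \eqref{e:reg}, $\psi$ is exponentially small on $|\xi|\le\beta_jt$. Lemma \ref{l:bound} covers $\xi\ge\beta_jt$.
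\end{proof}

\subsection{The exceptional data are meager}\label{s:38}

Let $\mc B$ be a closed subspace of $L^\infty$ that contains $C_c^\infty$. Consider the solutions $v$ and $v^s$ with data $A_0\in\mc B$ and $A_0+s\phi$, where $\phi\in C_c^\infty$. The quotient $w=\re^{-d\eps^2t}(v^s-v)/s$ lies in every exponentially weighted $L^2$ space. It satisfies
\begin{equation}\label{e:w}
w_t=dw_{\xi\xi}-Ww-Bw,\qquad |w|\le2M|s|^{-1}\re^{-\eps^2t+\eta\xi}\quad(t\ge1),
\end{equation}
with $B$ as in \eqref{e:diff}. Let $\mc H$ be the space with norm $\|w\cosh\xi\|$.

\begin{Lemma}\label{l:dense}
Let $T_1>0$, and let $\mc O\subset\mc H$ be open and nonempty. There is $\phi\in C_c^\infty$ such that $w(T_1)\in\mc O$ for all small $s\ne0$.
\end{Lemma}
\begin{proof}
As $s\to0$, $w(T_1)$ converges in $\mc H$ to the solution of the linearized equation. It suffices to show that the linearized flow has dense range, or equivalently that its real adjoint is injective. After conjugation by the weight and reversal of time, the adjoint equation reads $z_t=\bar dz_{\xi\xi}+f$ with $\|f\|\le C\|z\|_{H^1}$. We use the classical log-convexity argument; see \cite{Ghi}. The quotient $Q=\|z_\xi\|^2/\|z\|^2$ satisfies
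\[
\tfrac12\|z\|^2\dot Q=-\|z_{\xi\xi}+Qz\|^2-\Re\langle f,z_{\xi\xi}+Qz\rangle\le\tfrac14\|f\|^2 .
\]
Hence $\dot Q\le C(1+Q)$ and $\frac\rd{\rd t}\log\|z\|\ge-C(1+Q)$. A nonzero solution cannot vanish in finite time.
\end{proof}

\begin{Proposition}\label{p:meag1}
For each $T\ge2$, the closed set $\mc D_T=\{A_0\in\mc B:\Lambda(t)\ge t^{3/5}\text{ for }t\ge T\}$ has empty interior.
\end{Proposition}
\begin{proof}
Constants may depend on $T$ and $\eps$. For data in $\mc D_T$, the norm of $v$ in $L^2(\xi<0)$ is $O(\re^{-t^{3/5}/C})$. By \eqref{e:en}, so is $\|\zeta v\|$. Suppose that both $A_0$ and $A_0+s\phi$ lie in $\mc D_T$. Then $B$ is bounded for $t\ge T$, and by \eqref{e:reg}
\[
|B|\le C\re^{-t^{3/5}/C}\re^{\eta_0\max(\xi,0)/4}\qquad\text{for }\xi\ge-t^{3/5}/2 .
\]
Let $\psi^*=1-\sqrt{2/d}\,\xi$ for $\xi\le0$ and $\psi^*=\re^{-\sqrt{2/d}\,\xi}$ for $\xi\ge0$. Then $d\psi^*_{\xi\xi}=W\psi^*$, so $I(t)=\int\psi^*w$ satisfies $\dot I=-\int\psi^*Bw$. Since $B\ge0$, we have
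\[
\|\re^{-a\xi}w(t)\|\le2\re^{|d|^2a^2t}\|w(T_1)\|_{\mc H}\qquad(0\le a\le1,\ t\ge T_1\ge T).
\]
Use $a=0$ on $\xi\ge-t^{3/5}/2$, and $a=t^{-2/5}/(4|d|^2)$ on the complement. This gives
\[
|\dot I(t)|\le C\re^{-t^{1/5}/C}\|w(T_1)\|_{\mc H}.
\]
By \eqref{e:w}, $I(t)\to0$. Hence $|I(T_1)|\le\delta\|w(T_1)\|_{\mc H}$, where $\delta\to0$ as $T_1\to\infty$, independently of $\phi$ and $s$. But $w\mapsto\int\psi^*w$ is a nonzero bounded functional on $\mc H$. For large $T_1$ the last inequality therefore fails on a nonempty open set. By Lemma \ref{l:dense}, $A_0$ is not an interior point.
\end{proof}

\begin{Proposition}\label{p:meag2}
Let $K$ be given, let $\eps$ be small, and let $j\ge2$, $T\ge2$. Suppose that the solution with datum $A_0$ satisfies the conclusion of Proposition \ref{p:wake}. Then $A_0$ is not an interior point of the closed set
\[
\mc S_{j,T}=\{A_0\in\mc B:\ |\Lambda(t)-L_j|\le K\text{ for }t\ge T\}.
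\]
\end{Proposition}
\begin{proof}
Write $L=L_j$, $y=\xi+L$, $\beta=\beta_j/2$ and $\lambda=(\pi/L)^2$. Suppose that $A_0$ and $A_0+s\phi$ lie in $\mc S_{j,T}$. There is $T_1\ge\max(T,1/\beta)$, depending only on $A_0$, such that for $t\ge T_1$
\[
B\ge c_0/4\ \text{ on }-\beta t\le y\le0,\qquad |B|\le C\re^{-\eta_0y}\ \text{ on }0\le y\le L .
\]
For $y<-\beta t$ we know only that $B\ge0$. We create damping there with the weight
\[
\varpi=\exp\big(-\varsigma\min(\max(-y,0),\beta t)\big),
\]
where $\varsigma$ is a small constant. Then $N=\|\varpi w\|^2$ satisfies $\dot N\le-2\mc E$, where
\[
\mc E=\int_{y>0}\big(|w_y|^2+W|w|^2\big)+\frac1C\int_{-\beta t}^0\varpi^2\big(|w_y|^2+|w|^2\big)+\varsigma\beta\int_{y<-\beta t}\varpi^2|w|^2 .
\]
The values of $|w|^2$ at $y=0$ and $y=L$ are at most $C\mc E$, and $|w|^2\le C(1+y)\mc E$ in between. By the computation in \eqref{e:mode}, the first mode $a=\sqrt{2/L}\int_0^Lw\sin(\pi y/L)\,\rd y$ satisfies
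\[
\dot a=-d\lambda a+O(L^{-3/2}\mc E^{1/2}).
\]
Since $\beta L^2\ge j/(C\eps)$, the part of $N$ outside $(0,L)$ is $o(L^2\mc E)$. On $(0,L)$, subtract from $w$ the linear interpolant of its boundary values. This does not increase $\int_0^L|w_y|^2$, and the interpolant has squared norm $O(L\mc E)$. The first two Dirichlet eigenvalues are $\lambda$ and $4\lambda$. It follows that
\[
\lambda N\le\lambda(4N-3|a|^2)\le(1+o(1))\mc E .
\]
Hence $J=2|a|^2-N$ obeys
\[
\tfrac12\dot J\ge-2\lambda|a|^2+(1-o(1))\mc E\ge-2\lambda|a|^2+\tfrac\lambda2(4N-3|a|^2)\ge-2\lambda J .
\]
If $J(T_1)>0$, then $|a(t)|$ is bounded below by a positive multiple of $\re^{-2\lambda t}$. This contradicts \eqref{e:w}, because $2\lambda=(2+o(1))\eps^2/j^2<\eps^2$. So $J(T_1)\le0$. Since $\{J(T_1)>0\}$ is a nonempty open subset of $\mc H$, Lemma \ref{l:dense} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

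Fix a constant $K$ that exceeds the one in Proposition \ref{p:entire} by at least $1$, and such that $|\Lambda-L_j|<K$ for each front $\Phi_j$.

\emph{Convergence.} Let $\Lambda_*=\liminf_{t\to\infty}\Lambda(t)$. If $\Lambda_*=\infty$, then $\|\zeta v\|\to0$, and the solution detaches by Proposition \ref{p:leave} and Lemma \ref{l:bound}. Otherwise choose $t_n\to\infty$ with $\Lambda(t_n)\to\Lambda_*$. A subsequence of $A(t_n+\cdot)$ converges to a solution as in Proposition \ref{p:entire}. The convergence also holds in $H$. Hence, for some $j$, we have $\Lambda(t)\ge L_j-K$ for all large $t$, and $v$ is $K$-close to $V_j$ at arbitrarily late times. By Propositions \ref{p:lock} and \ref{p:wake}, the solution locks to $\Phi_j$. This proves (ii).

\emph{Classification.} A bounded solution $\re^{\ri\omega t}\Phi$ that detaches is zero. One that locks to $\Phi_j$ equals this front up to a phase. Together with Proposition \ref{p:fronts}, this proves (i).

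\emph{Openness and stability.} Every solution that exists and is bounded by $M$ for all $t\in\R$ has $\inf\Lambda\ge L_1-K+1$. Indeed, if the infimum is finite, apply Proposition \ref{p:entire} to a limit of time translates that attains it. By Lemma \ref{l:bound} and compactness, there is a time $T$ such that \emph{all} solutions satisfy $\Lambda(t)\ge L_1-K$ for $t\ge T$. By Proposition \ref{p:lock}, a solution therefore locks to $\Phi_1$ if and only if it is $K$-close to $V_1$ at some time $t_*\ge T+T_1$. By \eqref{e:en}, the flow is Lipschitz in $H$ on bounded time intervals. So this condition is open in the norm of $H$, and hence in $L^\infty$.

Data close to $\Phi_1$ in $H$ remain close to the front on any prescribed finite time interval. Afterwards they remain close to its orbit, because the constants in Proposition \ref{p:lock} do not depend on the solution. This proves orbital stability with asymptotic phase.

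\emph{Density.} By Proposition \ref{p:leave} and the proof of (ii), the data that do not lock to $\Phi_1$ lie in the union of the sets $\mc D_T$ and $\mc S_{j,T}$, over integers $T\ge2$ and $j\ge2$. Every datum in $\mc S_{j,T}$ locks to $\Phi_j$ and satisfies the conclusion of Proposition \ref{p:wake}. By Propositions \ref{p:meag1} and \ref{p:meag2}, all these sets are nowhere dense in $\mc B$. Baire's theorem gives (iii). In particular, every $L^\infty$-neighborhood of $0$, or of $\Phi_j$ with $j\ge2$, contains data that lock to $\Phi_1$. This completes the proof of (iv). \qed

\section{Discussion and Future Work}\label{s:4}

We have shown that a trigger moving just below the linear spreading speed selects a single wave train from generic bounded data. The prediction from the absolute spectrum in \cite{GS} thus describes the initial value problem, and not only a special solution. We used two properties of the equation. The monotone nonlinearity makes the wake of a front absorbing for differences of solutions. The small wavenumber $\eps$ in the cavity makes the flux into an absorbing wall small.

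The theorem is restricted to $c$ near $c_\lin$ and to $|\gamma|<\sqrt3$, and the proof needs both restrictions. For slower triggers, the cavity is short and there is no small parameter. It is conceivable that other attractors appear there, for example a front followed by a Nozaki--Bekki hole. We do not expect the bound on $\gamma$ to be sharp. The natural conjecture is that selection persists until the free front becomes absolutely unstable.

Two questions about the exceptional data remain open. We have not decided whether nonzero solutions can detach, and the exponent $2/3$ reflects only our choice of barriers. We have also not computed the Morse index of $\Phi_j$. The cavity picture suggests the value $2(j-1)$, together with connecting orbits from $\Phi_j$ to all fronts of lower index.

Finally, the cubic term of the Swift--Hohenberg equation is monotone as well. An analogue of Theorem \ref{t:1} for quenched stripes would require a replacement for the explicit linear theory of Section \ref{s:33}, and time-periodic comparison fronts in Proposition \ref{p:reg}. In two space dimensions, it would also have to address the orientation of the stripes.

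\end{document}
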